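# The Convergence Rate of the Correlated Particle Hybrid Sampler for State Space Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlated particle hybrid sampler of Gunawan, Carter and Kohn is known to converge to the posterior distribution of a state space model. We determine its rate of convergence in terms of the number of observations $T$ and the number of particles $N$, for smooth, strongly mixing models with a scalar state. If the state recursion is contracting and $N$ exceeds a fixed constant, the spectral gap is at least a constant times $\min(1,N^4/T)$ times the gap of the sampler that uses the exact likelihood. For nondegenerate models with a regular posterior this order is exact, and no other proposal improves it. Order $T^{1/4}$ particles are then necessary and sufficient for mixing that does not deteriorate with $T$. Without contraction, order $T^{1/3}$ particles suffice, and this exponent is also sharp.

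## 1 Introduction

This article determines how many particles the correlated particle hybrid sampler (CPHS) needs. Gunawan, Carter and Kohn (2018), henceforth GCK, introduce the CPHS as a refinement of the hybrid sampler of Mendes et al. (2020). It updates some parameters with the random numbers of a particle filter held fixed, and the others given a state trajectory. GCK prove that its target has the posterior as a marginal (their Theorem 1) and that it converges in total variation (their Proposition S1). These results give no rate, and their evidence that the sampler copes with long series is numerical.

The particle marginal Metropolis–Hastings sampler of Andrieu et al. (2010) needs $N$ of order $T$ to keep the likelihood noise bounded (Bérard et al., 2014). Deligiannidis et al. (2018) reduce this by correlating successive likelihood estimates. Their theory concerns random effects models, and their experiments suggest $N$ of order $T^{1/2}$ for scalar state space models. Yıldırım et al. (2018) propose a different scalable sampler and analyse it for independent states.

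Two components of the CPHS have been studied separately. Karjalainen et al. (2023) prove that particle Gibbs with backward simulation has a spectral gap uniform in $T$ when the parameter is fixed. Jasra and Yu (2018) and Ballesio et al. (2020) study pairs of sorted filters with common random numbers, through their asymptotic variance as $N\to\infty$. The term that governs the CPHS vanishes in that limit. It must also be estimated under the stationary law of the random numbers, which is far from uniform when $N\ll T$.

Our main result is that, under the assumptions below, the relaxation time of the CPHS has exact order
$$1+T/N^4 .$$
A fixed number of particles is therefore not enough. The best choice is $N\asymp T^{1/4}$, for which an effective draw costs $T^{5/4}$ operations, up to a logarithm for sorting.

Section 2 describes the model and the sampler. Section 3 states the results, Section 4 gives explicit examples, and Section 5 discusses their scope. The proofs are in the supplement.

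## 2 Preliminaries

### 2.1 State space models

The state $x_t$ lies in $[0,1]$ and has transition density $f_t^\theta(x'|x)$, where $f_1^\theta$ does not depend on $x$. The data are fixed, and $g_t^\theta(x)$ is the density of $y_t$ given $x_t=x$. The parameter is $\theta=(\theta_1,\theta_2)\in\Theta_1\times\Theta_2$, where $\Theta_1\subset\mathbb R^d$ is convex and $\theta_2$ may be absent. We write $p(\theta)>0$ for the prior density, $Z(\theta)$ for the likelihood, and $\pi$ for the posterior of $(\theta,x_{1:T})$ and its marginals.

Let $\mathfrak X_t^\theta(x,\cdot)$ be the quantile function of $f_t^\theta(\cdot|x)$. Define the backward functions by
$$h_T=1,\qquad \beta_t=g_th_t,\qquad h_{t-1}(x)=\int f_t(x'|x)\beta_t(x')\,dx' .$$

**Assumption 1.** The functions $\log f_t^\theta(x'|x)$ and $\log g_t^\theta(x)$ are twice continuously differentiable in $(\theta_1,x,x')$. They, their derivatives up to order two, and $\nabla^2_{\theta_1}\log p(\theta)$ are bounded in absolute value by a constant $K$.

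**Assumption 2.** $|\partial_x\mathfrak X_t^\theta(x,v)|\le\rho$ for a constant $\rho<1$.

The next assumption is needed only for the converse results.

**Assumption 3.** Let $V$ be uniform on $[0,1]$.

1. The transition densities do not depend on $\theta_1$.
2. $\operatorname{Var}\{\log g_t^\theta(V)-\log g_t^{\tilde\theta}(V)\}\ge|\theta_1-\tilde\theta_1|^2/K$ whenever $\theta_2=\tilde\theta_2$.
3. $\operatorname{Var}\{\log\beta_t^\theta(\mathfrak X_t^\theta(x,V))-\log\beta_t^\theta(\mathfrak X_t^\theta(\tilde x,V))\}\ge|x-\tilde x|^2/K$ for $t\ge2$.

Part 2 says that $\theta_1$ affects the weights, and part 3 that the choice of ancestor matters. A level or scale parameter of the state can be brought under part 1 by standardizing the state, which leaves the likelihood estimate below unchanged.

Unless stated otherwise, the positive constants $c,C,N_0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d$ and the constants in the assumptions in force. They never depend on $T$ or $N$.

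### 2.2 Example: the truncated stochastic volatility model

Let $y_t\sim N(0,e^{x_t})$, and let $x_t$ given $x_{t-1}$ be $N(\mu+\phi(x_{t-1}-\mu),\tau^2)$ truncated to a bounded interval. After rescaling the interval, Assumption 1 holds for bounded data and a smooth prior on a compact parameter set with $\tau>0$.

A truncated normal variable is stochastically increasing in its location parameter, while the variable minus that parameter is stochastically decreasing. Its quantiles are therefore 1-Lipschitz in the location, and Assumption 2 holds when $|\phi|\le\rho$.

### 2.3 Sequential Monte Carlo and the CPHS

Let $\xi=(U_t^i,V_t^i)_{t\le T,\,i\le N}$, with $N\ge2$, and let $\psi$ be the law under which these variables are independent and uniform on $[0,1]$. Starting from $\mu_0=\delta_0$, set
$$x_t^i=\mathfrak X_t^\theta\big(Q_{t-1}(U_t^i),V_t^i\big),\qquad w_t^i=\frac{g_t^\theta(x_t^i)}{\sum_jg_t^\theta(x_t^j)},\qquad \mu_t=\sum_iw_t^i\delta_{x_t^i},$$
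where $Q_t$ is the quantile function of $\mu_t$. This is the bootstrap filter with sorted multinomial resampling used by GCK. Put
$$\widehat Z(\xi,\theta)=\prod_{t=1}^T\frac1N\sum_{i=1}^Ng_t^\theta(x_t^i),\qquad \mathbb P_\theta(d\xi)=\frac{\widehat Z(\xi,\theta)}{Z(\theta)}\psi(d\xi),\qquad \tilde\pi(d\theta,d\xi)=\pi(d\theta)\mathbb P_\theta(d\xi).$$

**Algorithm 1 (the CPHS).**

- **Part 1.** Propose $\theta_1^*\sim N(\theta_1,\sigma^2I)$. Accept $\theta^*=(\theta_1^*,\theta_2)$ with probability $1\wedge\widehat Z(\xi,\theta^*)p(\theta^*)/\{\widehat Z(\xi,\theta)p(\theta)\}$.
- **Part 2.** Draw $x_T$ from $\mu_T$. For $t=T-1,\dots,1$, set $x_t=x_t^i$ with probability proportional to $w_t^if_{t+1}^\theta(x_{t+1}|x_t^i)$.
- **Part 3.** Update $\theta_2$ by a kernel that preserves $\pi(\theta_2|\theta_1,x_{1:T})$.
- **Part 4.** Regenerate $\xi$ forwards in time. At time $t$, one pair $(U_t^i,V_t^i)$ is constrained to select a prescribed ancestor and to produce $x_t$. The other pairs are uniform.

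The filter is symmetric in the labels, so we take the constrained label to be uniformly distributed. The prescribed ancestor may be $x_{t-1}$, as in GCK's Algorithm 2. It may instead be drawn with probabilities proportional to $w_{t-1}^jf_t^\theta(x_t|x_{t-1}^j)$, which makes Part 4 the time reversal of Part 2 (GCK, Theorems 1 and 2). In both versions Part 2 maps $\tilde\pi$ to $\pi$ and Part 4 maps $\pi$ to $\tilde\pi$ (GCK; Andrieu et al., 2010). Our results cover both.

### 2.4 Measures of efficiency

Let $\mathcal P$ be the kernel on $(\theta,x_{1:T})$ given by Parts 4, 1, 2 and 3. Define $\operatorname{gap}(\mathcal P)=1-\|\mathcal P\|$, with the operator norm taken over mean-zero functions in $L^2(\pi)$. Then
$$\|\nu\mathcal P^k-\pi\|_{TV}\le\tfrac12\|d\nu/d\pi-1\|_{L^2(\pi)}\{1-\operatorname{gap}(\mathcal P)\}^k .$$

The integrated autocorrelation time (IACT) of a function is $\liminf_{s\uparrow1}(1+2\sum_{k\ge1}s^k\mathrm{corr}_k)$, which is the usual sum whenever that converges. We write $\mathrm{IACT}_{\rm MAX}$ for its maximum over the components of $\theta_1$.

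The *ideal sampler* $\mathcal P_\infty$ performs Part 1 with the exact likelihood and step size $\varsigma T^{-1/2}$, draws $x_{1:T}$ exactly from $\pi(\cdot|\theta)$, and performs Part 3. Here $\varsigma>0$ is any fixed constant that is small enough in terms of $K,\rho$ and $d$.

Finally, let $\gamma_N$ be the infimum over $\theta$ of the gap of Part 4 followed by Part 2, with $\theta$ fixed. This is particle Gibbs with backward simulation. When $f_t$ and $g_t$ are bounded above and below, Karjalainen et al. (2023, Theorem 1 and Proposition 2) prove that $1-\gamma_N\lesssim N^{-1/2}\log^2N$ for all large $N$, uniformly in $T$. Hence
$$\gamma_N\ge1/2\qquad\text{for }N\ge N_0.\tag{1}$$

## 3 The convergence rate of the CPHS

### 3.1 Target distributions

Part 1 can move from $\theta$ to $\tilde\theta$ only to the extent that $\mathbb P_\theta$ and $\mathbb P_{\tilde\theta}$ overlap. Theorem 1 measures this overlap.

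**Theorem 1.** *Let $\theta_2=\tilde\theta_2$ and $\delta=|\theta_1-\tilde\theta_1|$.*

*(i) Under Assumptions 1 and 2, for all $N\ge2$,*
$$\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\tilde\theta})\lesssim T\Big(\frac{\delta^2}N+\frac\delta{N^2}\Big).$$

*(ii) Under Assumptions 1–3, there is a constant $\eta\in(0,1)$ such that, for all $N,T\ge2$ and $\delta\le\eta/N$,*
$$\mathbb P_\theta\big(d\mathbb P_{\tilde\theta}/d\mathbb P_\theta\ge1\big)\le C\exp(-cT\delta/N^2).$$

*(iii) Under Assumption 1 alone, $\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\tilde\theta})\lesssim T(\delta^2/N+N^{-3})$ for $N\ge N_0$.*

Informally, at each time about $N^2\delta$ particles switch to a neighbouring ancestor, at distance about $1/N$. Each switch changes $\log\widehat Z$ by about $N^{-2}$, which gives a total variance of $T\delta/N^2$. The main difficulty in proving (i) is that switches change the weights and so cause further switches.

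### 3.2 The rate

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold. Let $n=\lceil\sqrt T/N^2\rceil$ and $\sigma=2\varsigma/(n\sqrt T)$. For all $T\ge1$ and $N\ge2$,*
$$\operatorname{gap}(\mathcal P)\ge c\,\gamma_N\min\Big(1,\frac{N^4}T\Big)\operatorname{gap}(\mathcal P_\infty).$$
*By (1), the factor $\gamma_N$ can be dropped when $N\ge N_0$.*

Theorem 2 requires neither concentration nor unimodality of the posterior. The converse below covers every proposal, including those that depend on $\xi$, and even an exact draw from $\tilde\pi(\theta_1|\theta_2,\xi)$.

**Theorem 3.** *Suppose that Assumptions 1–3 hold and $2\le N\le T^{1/4}$. Replace Part 1 by any move $\theta_1\to\theta_1'$ that fixes $(\theta_2,\xi)$ and preserves $\tilde\pi$. At stationarity,*
$$E|\theta_1'-\theta_1|^2\lesssim N^4/T^2+N^2E_\pi|\theta_1-E_\pi\theta_1|^4 .$$

The two theorems match when the posterior behaves regularly.

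**Assumption 4.** For a constant $K'$,
$$E_\pi|\theta_1-E_\pi\theta_1|^2\ge\frac1{K'T},\qquad E_\pi|\theta_1-E_\pi\theta_1|^4\le\frac{K'}{T^2},\qquad \operatorname{gap}(\mathcal P_\infty)\ge\frac1{K'} .$$

**Corollary 1.** *Under Assumptions 1–4, for $N\ge N_0$ and the step size of Theorem 2,*
$$\operatorname{gap}(\mathcal P)^{-1}\asymp1+\mathrm{IACT}_{\rm MAX}\asymp1+T/N^4 .$$
*Both lower bounds hold for every step size. The lower bound on $\operatorname{gap}(\mathcal P)^{-1}$ holds for every move allowed in Theorem 3.*

Ignoring the logarithm due to sorting, an iteration costs order $TN$. The cost of an effective draw is thus of order $TN(1+T/N^4)$, whose minimum is of order $T^{5/4}$.

### 3.3 Models without contraction

Assumption 2 cannot be removed from Theorem 2.

**Theorem 4.** *(i) Under Assumption 1 alone, $\operatorname{gap}(\mathcal P)\ge c\operatorname{gap}(\mathcal P_\infty)$ if $N\ge\max(N_0,T^{1/3})$ and $\sigma=2\varsigma/\sqrt T$.*

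*(ii) There is a model satisfying Assumptions 1 and 4 in which $\mathrm{IACT}_{\rm MAX}\to\infty$ as $T\to\infty$ whenever $N=o(T^{1/3})$, for every choice of step sizes.*

## 4 Example: a model for binary data

Let $\theta=\theta_1$ have the uniform prior on $[1,2]$, and let
$$f_t(x'|x)=1+\zeta(x)(2x'-1)\quad(t\ge2),\qquad f_1^\theta(x')=1+\zeta_0(2x'-1),$$
$$\Pr(y_t=1|x_t=x)=\tfrac14+\theta x(1-x).$$
We consider two cases.

- **Model A:** $\zeta(x)=x/2$ and $\zeta_0=0$.
- **Model B:** $\zeta(x)=\frac12\cos\omega x$ and $\zeta_0=\theta-\frac32$, where $\omega$ is a large fixed multiple of $2\pi$.

Because $g_t$ is symmetric about $1/2$, each $h_t$ is constant. The likelihood in both models is therefore that of independent Bernoulli$(\frac14+\frac\theta6)$ variables. Take $T\ge25$ and any data with mean in $[0.45,0.55]$.

Section S5 shows that Model A satisfies Assumptions 1–4 and that Model B proves Theorem 4(ii). The two models have the same posterior for $\theta$, but the first needs order $T^{1/4}$ particles and the second order $T^{1/3}$.

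## 5 Discussion

The slow growth of $T^{1/4}$ is consistent with the good performance that GCK report with about 100 particles and thousands of observations.

Our assumptions are stronger than those of GCK's qualitative result. The bounds on $f_t$ and $g_t$ are the usual strong mixing conditions, and they exclude the untruncated stochastic volatility model. We do not treat multivariate states. Theorem 3 is proved only for parameters that can be placed in the observation density. For $N<N_0$, Theorem 2 retains the factor $\gamma_N$, which we do not estimate.

# Supplementary material: proofs

## S1 Two filters with the same random numbers

This section uses only Assumption 1. Fix $\theta,\tilde\theta$ as in Theorem 1, with $\delta\le1$. A tilde marks quantities computed at $\tilde\theta$ from the same $\xi$.

Let $\mathcal F_t$ be generated by the random numbers up to time $t$. For a quantity at time $t$, let $E'$ denote its expectation under $\psi$ given $\mathcal F_{t-1}$. Under $E'$ the pairs $(x_t^i,\tilde x_t^i)$ are i.i.d., and we drop the indices for a generic pair. The density of $x$ is $p_t=\int\mu_{t-1}(dz)f_t(\cdot|z)\in[e^{-K},e^K]$, and all weights are $\asymp1/N$. Define
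$$\Delta_t^i=|x_t^i-\tilde x_t^i|,\qquad A_t=\frac{\sum_i\beta_t(x_t^i)\Delta_t^i}{\sum_i\beta_t(x_t^i)},\qquad B_t=\frac1N\sum_i(\Delta_t^i)^2,$$
$$D_t=|Q_t-\tilde Q_t|,\qquad \ell_t=\int_0^1D_t,\qquad m_t=\int_0^1D_t^2,\qquad H_t=\operatorname{osc}\log(p_t/\tilde p_t).$$
All discrepancies at time 0 are zero. We write $\langle Y\rangle=T^{-1}\sum_{t=1}^T\mathbb E_\theta Y_t$. Since $\mathfrak X_t^\theta$ is Lipschitz in $(\theta_1,x)$,
$$E'\Delta\lesssim\delta+\ell_{t-1},\qquad E'B_t=E'\Delta^2\lesssim\delta^2+m_{t-1}.\tag{S1}$$

We use two classical facts.

- The quantile coupling minimizes $E|X-Y|^q$ for $q\ge1$ (see Bobkov and Ledoux, 2019).
- If a positive kernel satisfies $k(x,z)k(x',z')\le e^{4K}k(x,z')k(x',z)$, then integrating two positive functions against it multiplies the oscillation of their log ratio by at most $\tau=\tanh K<1$ (Birkhoff, 1957).

The second fact gives $\operatorname{osc}\log(h_{t-1}/\tilde h_{t-1})\le\tau\operatorname{osc}\log(h_t/\tilde h_t)+C\delta$. Also $|\partial_x\log h_t|\le K$. Hence, after division by $h_t(0)$, the functions $h_t$ and $\beta_t$ are bounded above and below and are Lipschitz in $(\theta_1,x)$, uniformly in $t$ and $T$. This normalization cancels in all the ratios below.

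Put $r^i=\beta_t(x_t^i)/p_t(\beta_t)$ and $R_t=N^{-1}\sum_ir^i$. Then $R_t\asymp1$ and $E'R_t=1$. Since $\mu_t(h_t)=p_{t+1}(\beta_{t+1})$, the product $\prod_tR_t$ telescopes to $\widehat Z/Z$. Thus $R_t$ is the conditional density of the time-$t$ random numbers under $\mathbb P_\theta$; this is the twisted law of Whiteley and Lee (2014). In particular,
$$\mathbb E_\theta(Y|\mathcal F_{t-1})=E'(R_tY)\asymp E'Y\quad\text{for $\mathcal F_t$-measurable }Y\ge0.\tag{S2}$$

**Lemma S1.** *We have $\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\tilde\theta})\lesssim T(\delta^2+\langle m\rangle)/N$. With $\Lambda=d\mathbb P_{\tilde\theta}/d\mathbb P_\theta$, for all $z>0$,*
$$\mathbb P_\theta(\Lambda\ge1)\le e^{-cz}+\mathbb P_\theta\Big(\frac1N\sum_tE'(\log r-\log\tilde r)^2<z\Big).\tag{S3}$$

*Proof.* The divergence equals $\sum_t\mathbb E_\theta E'\{R_t\log(R_t/\tilde R_t)-R_t+\tilde R_t\}$. Each inner expectation is $\lesssim E'(R_t-\tilde R_t)^2=N^{-1}E'(r-\tilde r)^2$. Now use $|r-\tilde r|\lesssim\delta+\Delta+E'\Delta$ and (S1).

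Let $\alpha_t=E'(R_t\tilde R_t)^{1/2}$. Then
$$1-\alpha_t\asymp E'(R_t-\tilde R_t)^2\asymp N^{-1}E'(\log r-\log\tilde r)^2 .$$
Since $\mathbb E_\theta(\Lambda^{1/2}/\prod_t\alpha_t)=1$, Markov's inequality gives (S3). ∎

We next separate changes in location from changes in weight. Let $Q_t^\circ$ be the quantile function of $\mu_t^\circ=\sum_iw_t^i\delta_{\tilde x_t^i}$, and put
$$D_t'=|Q_t-Q_t^\circ|,\qquad D_t''=|Q_t^\circ-\tilde Q_t|,\qquad J_t=\int_0^1D_t''=W_1(\mu_t^\circ,\tilde\mu_t).$$

**Lemma S2.**

*(a) $\ell_t\lesssim\delta+A_t$ and $\operatorname{Leb}\{D_t''\ne0\}\lesssim N(\delta+A_t)$.*

*(b) $J_t\lesssim b(\delta+A_t)+(N/b)(m_t+B_t)$ for every $b>0$.*

*(c) $E'\{rD_{t-1}'(U)\}\le A_{t-1}+CB_{t-1}$.*

*Proof.* Sort the $\tilde x_t^i$. Let $\lambda_k$ be the $k$th spacing, and let $I_k$ be the interval between the $k$th cumulative weights of $\mu_t^\circ$ and $\tilde\mu_t$. Then, almost everywhere,
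$$D_t''=\sum_k\lambda_k1_{I_k},\qquad |I_k|\le\sum_i|w_t^i-\tilde w_t^i|\lesssim\delta+A_t .$$
Optimality of the quantile coupling gives $\int D_t'\lesssim A_t$ and $\int(D_t')^2\lesssim B_t$. This proves (a). For (b), use $\lambda_k\le b/N+N\lambda_k^2/b$ and
$$\sum_k\lambda_k^2|I_k|\le\int(D_t'')^2\lesssim m_t+B_t .$$

For (c), omit the index $t-1$ and note that $E'(r|U=u)=h(Q(u))/\mu(h)$. Let $G$ be a primitive of $h$. It is increasing, so
$$\int|G(Q)-G(Q^\circ)|\le\sum_iw^i|G(x^i)-G(\tilde x^i)| .$$
Taylor expansion on both sides gives $\int h(Q)D'\le\sum_iw^ih(x^i)\Delta^i+CB$. Divide by $\mu(h)$. ∎

**Lemma S3.** *There are $\mathcal F_t$-measurable variables $e_t\ge0$ such that:*

*(a) $E'e_t^2\lesssim(\delta^2+m_{t-1})/N$ and $E'e_t\lesssim\delta+\ell_{t-1}$;*

*(b) $H_1\lesssim\delta$ and $H_{t+1}\le\tau H_t+C(\delta+e_t)$;*

*(c) $J_t\lesssim\delta+H_t+m_{t-1}+e_t$.*

*Proof.* For $t<T$, let $k(x,z)=g_t(x)f_{t+1}(z|x)$ and
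$$W(z)=\frac1N\sum_i\Big\{\frac{k(x^i,z)}{p_t(k(\cdot,z))}-\frac{\tilde k(\tilde x^i,z)}{\tilde p_t(\tilde k(\cdot,z))}\Big\}.$$
For $t=T$, set $W=0$. The summands are centred, and they and their $z$-derivatives are $\lesssim\delta+\Delta^i+E'\Delta$ in absolute value. By (S1) and $\sup W^2\le2\int\{W^2+(\partial_zW)^2\}$, the variable $\sup|W|$ satisfies both bounds in (a).

Now $p_{t+1}(z)\propto\sum_ik(x^i,z)$, and the two averages that form $W$ are $\asymp1$. Birkhoff's theorem therefore gives $H_{t+1}\le\tau H_t+C(\delta+\sup|W|)$. The bound on $H_1$ is immediate.

Next put $s^i=g_t(x^i)/p_t(g_t)$ and
$$Y(z)=\frac1N\sum_i(s^i-\tilde s^i)1(\tilde x^i\le z).$$
The distribution functions of $\mu_t^\circ$ and $\tilde\mu_t$ differ at $z$ by $\lesssim|Y(z)|+|Y(1)|$, and $E'Y(1)=0$. Write
$$E'Y(z)=E'\{s1(x\le z)-\tilde s1(\tilde x\le z)\}+E'[s\{1(\tilde x\le z)-1(x\le z)\}].\tag{S4}$$
Since $\sup|p_t-\tilde p_t|\lesssim H_t$, the first term is $O(\delta+H_t)$. If $s$ is replaced by $g_t(z)/p_t(g_t)$, the second term is $O(H_t)$. The replacement costs $\lesssim E'\{\Delta I(z)\}$, where $I(z)=|1(x\le z)-1(\tilde x\le z)|$ has integral $\Delta$. Hence $\int|E'Y|\lesssim\delta+H_t+m_{t-1}$.

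Take $e_t=\sup|W|+\int|Y-E'Y|+|Y(1)|$. Then (b) and (c) hold. Part (a) holds because $|s-\tilde s|\lesssim\delta+\Delta+E'\Delta$. ∎

**Lemma S4.** *$E'm_t\lesssim\delta^2+H_t^2+(\delta+\ell_{t-1})/N$.*

*Proof.* Let $F,\tilde F$ be the distribution functions of $\mu_t,\tilde\mu_t$. Fubini's theorem gives the standard identity
$$m_t=2\iint_{z<z'}\big[\{F(z)-\tilde F(z')\}_++\{\tilde F(z)-F(z')\}_+\big]\,dz\,dz' .$$
By symmetry it suffices to treat the first term. Let $\mathcal B$ be the event that fewer than $e^{-K}N(z'-z)/4$ of the $\tilde x^i$ lie in $(z,z']$. Then
$$\{F(z)-\tilde F(z')\}_+\le\{|F-\tilde F|(z)-c(z'-z)\}_++|F-\tilde F|(z)1_{\mathcal B}.\tag{S5}$$

The first term on the right has double integral $\lesssim\int(F-\tilde F)^2$. We have $|F-\tilde F|(z)\lesssim|Y^\circ(z)|+|Y^\circ(1)|$, where
$$Y^\circ(z)=\frac1N\sum_i\{s^i1(x^i\le z)-\tilde s^i1(\tilde x^i\le z)\}.$$
The mean of $Y^\circ(z)$ is the first term in (S4), and its variance is $\lesssim\{\delta^2+E'\Delta^2+E'I(z)\}/N$. So
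$$E'\int(F-\tilde F)^2\lesssim\delta^2+H_t^2+E'\Delta/N .$$

For the second term in (S5), use $|F-\tilde F|(z)\lesssim N^{-1}\sum_i\{\delta+\Delta^i+I^i(z)\}$. The event $\mathcal B$ implies the same bound on the count among the particles other than $i$. That event is independent of particle $i$, and by Chernoff's bound it has probability at most $e^{-cN(z'-z)}$. The expected double integral of the second term is therefore $\lesssim(\delta+E'\Delta)/N$. Conclude by (S1). ∎

## S2 Proof of Theorem 1

For $\delta>1$, parts (i) and (iii) follow from $\mathrm{KL}\lesssim T/N$, which holds by the proof of Lemma S1 because $r,\tilde r\asymp1$. So let $0<\delta\le1$.

### Part (iii)

Lemma S3 and (S2) give
$$\langle H\rangle\lesssim\delta+\langle e\rangle,\qquad\langle H^2\rangle\lesssim\delta^2+\langle e^2\rangle,\qquad\langle e^2\rangle\lesssim(\delta^2+\langle m\rangle)/N.\tag{S6}$$
Insert these bounds in Lemma S4. For large $N$ the term $\langle m\rangle/N$ can be absorbed, leaving
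$$\langle m\rangle\lesssim\delta^2+(\delta+\langle\ell\rangle)/N.\tag{S7}$$
As $\langle\ell\rangle\le\langle m\rangle^{1/2}$, we obtain $\langle m\rangle\lesssim\delta^2+N^{-2}$. Lemma S1 completes the proof.

### Part (i) for large $N$

By Lemma S1, (S7) and Lemma S2(a), it suffices to prove that $\langle A\rangle\lesssim\delta$. Put $a_t=N^2A_t$ and $\varepsilon=N^2\delta$, so that the aim is $\langle a\rangle\lesssim\varepsilon$. From (S1), (S6), (S7) and Lemma S2(a),
$$N^2\langle m+B\rangle\lesssim\varepsilon+\langle a\rangle/N,\qquad N^4\langle e^2\rangle\lesssim\varepsilon^2+\varepsilon+\langle a\rangle.\tag{S8}$$

*Step 1: reduction to a truncated moment.* Assumption 2 gives
$$\Delta\le\rho D_{t-1}'(U)+D_{t-1}''(U)+C\delta.\tag{S9}$$
Since $R_tA_t=N^{-1}\sum_ir^i\Delta^i$, Lemma S2(c) yields
$$\mathbb E_\theta(A_t|\mathcal F_{t-1})=E'(r\Delta)\le\rho A_{t-1}+C(J_{t-1}+B_{t-1})+C\delta.\tag{S10}$$
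Average over $t$ and use Lemma S3(c), (S6) and (S8). For large $N$ this gives $\langle a\rangle\lesssim\varepsilon+N^2\langle e\rangle$.

On $\{a_{t-1}\le1\}$, use $E'e_t\lesssim\delta+A_{t-1}$. On the complement, use the Cauchy–Schwarz inequality and (S8). We obtain
$$N^2\langle e\rangle\lesssim\varepsilon+\langle1\wedge a\rangle+(\varepsilon+\langle a\rangle)^{1/2}\langle1\wedge a\rangle^{1/2}.$$
Young's inequality now gives
$$\langle a\rangle\le C_1(\varepsilon+\langle1\wedge a\rangle).\tag{S11}$$

*Step 2: cascades of switches die out.* We use the test function $\chi(a)=1-e^{-\kappa a}$, with $\kappa\ge1$ chosen below. Combining a moment bound with contraction of a bounded distance is in the spirit of Hairer et al. (2011).

Put $S=R_ta_t=N\sum_ir^i\Delta^i$. The derivative of $R\mapsto R\chi(S/R)$ lies in $[0,\kappa S/R]$, so
$$\mathbb E_\theta\{\chi(a_t)|\mathcal F_{t-1}\}\le E'\chi(S)+C\kappa E'(|R_t-1|S).$$
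Given any one particle, $|R_t-1|$ has mean $\lesssim N^{-1/2}$. Hence $E'(|R_t-1|S)\lesssim N^{-1/2}(\varepsilon+a_{t-1})$.

Let $q=E'(1-e^{-\kappa Nr\Delta})$. By independence and the inequality $(1-q)^N\ge e^{-Nq}(1-Nq^2)$,
$$E'\chi(S)=1-(1-q)^N\le1-e^{-Nq}+q .$$
Bound the integrand in $q$ by 1 where $D_{t-1}''(U)\ne0$, and by $\kappa Nr\Delta$ elsewhere. By (S9) and Lemma S2(a),(c),
$$Nq\le(\kappa\rho+C_2)a_{t-1}+C\kappa(\varepsilon+N^2B_{t-1}),$$
where $C_2$ does not depend on $\kappa$. Fix $\kappa$ so large that $\kappa'=\kappa\rho+C_2<\kappa$. Then
$$\mathbb E_\theta(1-e^{-\kappa a_t}|\mathcal F_{t-1})\le1-e^{-\kappa'a_{t-1}}+C(\varepsilon+N^2B_{t-1}+N^{-1/2}a_{t-1}).$$
Averaging over $t$ and using $a_0=0$ and (S8), we obtain
$$\langle e^{-\kappa'a}-e^{-\kappa a}\rangle\lesssim\varepsilon+N^{-1/2}\langle a\rangle.\tag{S12}$$

*Step 3: conclusion.* For a suitable $C$ and all $a\ge0$,
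$$1\wedge a\le C(e^{-\kappa'a}-e^{-\kappa a})+a/(2C_1).$$
Therefore (S11) and (S12) give $\langle a\rangle\lesssim\varepsilon+N^{-1/2}\langle a\rangle$. This proves $\langle a\rangle\lesssim\varepsilon$ for all $N$ above a constant $N_1$.

### Part (i) for $N\le N_1$

Let $M_t=\max_i\Delta_t^i$, so that $D_t'\le M_t$. The set $\{D_{t-1}''=0\}$ contains $(0,c/N)$, and its complement has measure $\lesssim\delta+M_{t-1}$. By (S2), the conditional probability that it contains every $U_t^i$ is at least
$$\max\{c,\,1-C(\delta+M_{t-1})\}\ge e^{-C_3(\delta+M_{t-1})}.$$
On this event $M_t\le\rho M_{t-1}+C\delta$. Choose $\kappa$ with $\kappa'=\kappa\rho+C_3<\kappa$. Then
$$\mathbb E_\theta(e^{-\kappa M_t}|\mathcal F_{t-1})\ge e^{-\kappa'M_{t-1}}-C\delta .$$
Hence $\langle e^{-\kappa'M}-e^{-\kappa M}\rangle\lesssim\delta$, and $\langle M\rangle\lesssim\delta$ because $M_t\le1$. Finally $m_t\le\ell_t\lesssim\delta+M_t$, and Lemma S1 applies.

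### Part (ii)

The transition does not depend on $\theta_1$, so the terms in $\delta$ disappear from (S1) and (S10).

Let $\Gamma=\log(\tilde g_t/g_t)$, which is bounded by $C\delta$ and is $C\delta$-Lipschitz. Let $\delta^2v_t$ be the empirical variance of the $\Gamma(\tilde x_t^i)$. Then $v_t\le C$. Assumption 3(2), $\tilde p_t\ge e^{-K}$ and (S2) give $\mathbb E_\theta(v_t|\mathcal F_{t-1})\ge c$.

For $z\in[0,1]$, let $\nu_z$ be the probability measure proportional to $\sum_i(g_te^{z\Gamma})(\tilde x_t^i)\delta_{\tilde x_t^i}$. Then $\nu_1=\tilde\mu_t$ and $W_1(\nu_0,\mu_t^\circ)\lesssim A_t$. Thus
$$\delta^2v_t\lesssim\int_0^1\operatorname{Var}_{\nu_z}(\Gamma)\,dz=\nu_1(\Gamma)-\nu_0(\Gamma)\lesssim\delta(J_t+A_t).\tag{S13}$$

For adapted $Y_t\in[0,1]$ and $\lambda\in(0,1)$, we have $\mathbb E_\theta(e^{\pm\lambda Y_t}|\mathcal F_{t-1})\le\exp\{(\pm\lambda+\lambda^2)\bar Y_t\}$, where $\bar Y_t=\mathbb E_\theta(Y_t|\mathcal F_{t-1})$. So, with probability at least $1-2e^{-z}$,
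$$\Big|\sum Y_t-\sum\bar Y_t\Big|\le\lambda\sum\bar Y_t+z/\lambda .$$
Apply this to $A_t$, $B_t$ and $v_t/C$, with $(1+\lambda)\rho<1$ and with sums over $t<T$. By (S10), (S1) and (S13), with probability at least $1-6e^{-z}$,
$$\sum A_t\lesssim\sum(J_t+B_t)+z,\qquad\sum B_t\lesssim\sum m_t+z,\qquad T\delta\lesssim\sum(J_t+A_t)+z .$$
On this event Lemma S2(b) gives, for $b\le1$,
$$T\delta+\sum A_t\lesssim b\Big(T\delta+\sum A_t\Big)+\frac Nb\Big(\sum m_t+z\Big).$$
Take $b$ to be a small constant, and then $z$ to be a small multiple of $T\delta/N$. We obtain $\sum m_t\ge cT\delta/N$ with probability at least $1-6e^{-cT\delta/N}$.

Conditioning on $U$ and using Assumption 3(3) and the Lipschitz dependence of $\beta_t$ on $\theta_1$, we have
$$E'(\log r-\log\tilde r)^2\ge cm_{t-1}-C\delta^2 .$$
If $\delta\le\eta/N$ with $\eta$ small, the normalized sum in (S3) is therefore at least $cT\delta/N^2$ on the same event. Lemma S1 completes the proof. ∎

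## S3 Proofs of Theorem 2 and Theorem 4(i)

We compare Dirichlet forms, as Andrieu et al. (2018) and Qin et al. (2023) do for other hybrid samplers. Let $M$ be the operator of Part 1 on $L^2(\tilde\pi)$, and put $\mathcal E(\varphi)=(\varphi,(I-M)\varphi)$. Define $M_\infty$ and $\mathcal E_\infty$ likewise for the ideal sampler. Write $\mathsf n_\sigma$ for the $N(0,\sigma^2I)$ density. For Theorem 4(i), set $n=1$.

The kernels $\mathsf n_\sigma(\theta_1-\theta_1')$ and $\min(a,b)$ are positive semidefinite. Hence so is the accepted part of $M$, and $0\le M\le I$. This argument is due to Baxendale (2005).

**Lemma S5.** *If $\varphi$ depends only on $\theta$, then $\mathcal E(\varphi)\gtrsim n^{-2}\mathcal E_\infty(\varphi)$.*

*Proof.* For a shift $z$ of $\theta_1$, put
$$\mathcal D(z)=\int\min\{\pi(\theta),\pi(\theta+z)\}\{\varphi(\theta+z)-\varphi(\theta)\}^2d\theta .$$

The Hessian of $\log Z$ in $\theta_1$ is the conditional mean of the complete-data Hessian plus the conditional covariance of the complete-data score. Under $\pi(\cdot|\theta)$, the states form a Markov chain with transition densities $f_t\beta_t/h_{t-1}\ge c$. The covariances between the bounded terms of the score thus decay geometrically, and $\|\nabla_{\theta_1}^2\log\pi(\theta)\|\lesssim T$.

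It follows that, on the segment from $\theta$ to $\theta+z$, the density $\pi$ is at least $e^{-CT|z|^2}$ times its smaller endpoint value. Splitting the segment into $n$ equal steps and using the Cauchy–Schwarz inequality gives
$$\mathcal D(z)\le n^2e^{CT|z|^2}\mathcal D(z/n).$$

Theorem 1(i), or Theorem 1(iii) in the case of Theorem 4, gives $\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\theta+z/n})\lesssim1+T|z|^2$. Any two probability measures satisfy $\int\min(dP,dQ)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ (Tsybakov, 2009, Lemma 2.6). With $\sigma_0=\varsigma T^{-1/2}$, we conclude that
$$\mathcal E(\varphi)\gtrsim\int\mathsf n_{2\sigma_0}(z)e^{-CT|z|^2}\mathcal D(z/n)\,dz\gtrsim n^{-2}\int\mathsf n_{2\sigma_0}(z)e^{-C'T|z|^2}\mathcal D(z)\,dz .$$
If $\varsigma^2\le3/(8C')$, then $\mathsf n_{2\sigma_0}(z)e^{-C'T|z|^2}\ge2^{-d}\mathsf n_{\sigma_0}(z)$. Since $\mathcal E_\infty(\varphi)=\frac12\int\mathsf n_{\sigma_0}\mathcal D$, the lemma follows. ∎

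Write $\mathcal P=\mathcal CM\mathcal S\mathcal G$, where $\mathcal C,\mathcal S,\mathcal G$ are the $L^2$ contractions given by Parts 4, 2 and 3. For mean-zero $\varphi\in L^2(\pi)$, put
$$\varphi_1=\mathcal G\varphi,\qquad\bar\varphi=E_\pi(\varphi_1|\theta),\qquad X=\|\varphi_1-\bar\varphi\|^2 .$$
At fixed $\theta$, the operator $\mathcal S^*\mathcal S$ is particle Gibbs with backward simulation. Hence $\|\mathcal S\varphi_1-\bar\varphi\|^2\le(1-\gamma_N)X$. Since $M^2\le M$,
$$\|\varphi_1\|^2-\|\mathcal P\varphi\|^2\ge\|\varphi_1\|^2-(\mathcal S\varphi_1,M\mathcal S\varphi_1)\ge\gamma_NX+\mathcal E(\mathcal S\varphi_1).$$
Also $\mathcal E(\bar\varphi)\le2\mathcal E(\mathcal S\varphi_1)+2X$, so the right side is at least $\frac13\gamma_N\{X+\mathcal E(\bar\varphi)\}$.

For the ideal sampler $\mathcal P_\infty\varphi=M_\infty\bar\varphi$, and so
$$\|\varphi_1\|^2-\|\mathcal P_\infty\varphi\|^2\le X+2\mathcal E_\infty(\bar\varphi).$$
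Lemma S5 and $\|\varphi\|\ge\|\varphi_1\|$ now give
$$\|\varphi\|^2-\|\mathcal P\varphi\|^2\gtrsim\gamma_Nn^{-2}\big(\|\varphi\|^2-\|\mathcal P_\infty\varphi\|^2\big).$$
Take the infimum over $\|\varphi\|=1$. Theorem 2 follows because $n^{-2}\ge\frac14\min(1,N^4/T)$, and Theorem 4(i) follows from (1). ∎

## S4 Proofs of Theorem 3 and Corollary 1

**Proof of Theorem 3.** We show that $(\theta_2,\xi)$ determines $\theta_1$ to within order $s=N^2/T$, by a net argument in the style of Ibragimov and Has'minskii (1981). Let
$$G=\{\theta_1\in\Theta_1:|\theta_1-E_\pi\theta_1|\le\eta/(2N)\}.$$
Fix an integer $k\ge1$ and $\epsilon\in(0,1]$. Take a maximal $\epsilon s$-separated subset of $G$, and let $\hat\theta(\theta_2,\xi)$ maximize $d\mathbb P_{(\vartheta,\theta_2)}/d\psi$ over its points $\vartheta$.

For such a point $\vartheta$, Theorem 1(ii) and a union bound give
$$\mathbb P_{(\vartheta,\theta_2)}(|\hat\theta-\vartheta|\ge ks)\lesssim\sum_{j\ge k}\{(j+1)/\epsilon\}^de^{-cj}\lesssim\epsilon^{-d}e^{-ck/2}.$$
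Each $\theta_1\in G$ is within $\epsilon s$ of some such $\vartheta$. By Theorem 1(i), Pinsker's inequality and $N^3\le T$, the corresponding laws are within $C\sqrt\epsilon$ in total variation. Taking $\epsilon=e^{-ck/(4d)}$, we obtain
$$\tilde\pi\big(\theta_1\in G,\ |\hat\theta-\theta_1|>(k+1)s\big)\lesssim e^{-c'k}.$$

The move preserves $\tilde\pi$ and does not change $\hat\theta$, so the same bound holds for $\theta_1'$. The triangle inequality and summation over $k$ give
$$E\big(|\theta_1'-\theta_1|^2;\ \theta_1,\theta_1'\in G\big)\lesssim s^2 .$$
If either point lies outside $G$, the larger of their distances to $E_\pi\theta_1$, say $L$, exceeds $\eta/(2N)$. Then $|\theta_1'-\theta_1|^2\le4L^2\lesssim N^2L^4$. Taking expectations completes the proof. ∎

**Lemma S6.** *For any step size and any centred function $\varphi$ of $\theta_1$, we have $1+\mathrm{IACT}(\varphi)\ge\|\varphi\|^2/\mathcal E(\varphi)$.*

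*Proof.* The chain on $(\theta,\xi)$ has operator $M\mathcal Q$, where $\mathcal Q$ consists of Parts 2–4 and satisfies $\mathcal Q^*\varphi=\varphi$. For $s\in(0,1)$, let $u=(I-sM\mathcal Q)^{-1}\varphi$ and $I_s=(u,\varphi)$. Since $M^2\le M$,
$$I_s=\|u\|^2-s(u,M\mathcal Qu)\ge\tfrac s2(\|u\|^2-\|M\mathcal Qu\|^2)\ge\tfrac s2\mathcal E(\mathcal Qu).$$
Hence, by the Cauchy–Schwarz inequality for $\mathcal E$,
$$\|\varphi\|^2=(1-s)I_s+s((I-M)\mathcal Qu,\varphi)\le(1-s)I_s+\{2I_s\mathcal E(\varphi)\}^{1/2}.$$
The result follows from $\liminf_{s\uparrow1}2I_s=\|\varphi\|^2\{1+\mathrm{IACT}(\varphi)\}$. ∎

**Proof of Corollary 1.** The upper bounds follow from Theorem 2 and $1+\mathrm{IACT}\le2/\operatorname{gap}(\mathcal P)$. The lower bounds are trivial if $N^4>T$.

Otherwise, let $\varphi$ be the centred component of $\theta_1$ with the largest variance. Its expected squared jump is $2\mathcal E(\varphi)$. Theorem 3 and Assumption 4 give
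$$\operatorname{gap}(\mathcal P)\le\mathcal E(\varphi)/\|\varphi\|^2\lesssim N^4/T .$$
Lemma S6 gives the bound on the IACT. ∎

## S5 The binary models and the proof of Theorem 4(ii)

Assumption 1 is clear for both models.

**Assumption 4.** The posterior mode $\hat\theta$ lies in $[1.2,1.8]$. The density $\varpi$ of $\sqrt T(\theta-\hat\theta)$ is supported on an interval containing $[-1,1]$, has mode 0, and satisfies $-C\le(\log\varpi)''\le-c$. This gives the two moment bounds.

For the gap, consider $\varphi$ with $\int_{-1}^1\varphi=0$, and put $G_k=\int_k^{k+1}\varphi^2\varpi$. Then $G_0\lesssim\mathcal E_\infty(\varphi)$, with constants that now depend on $\varsigma$. For $k\ge1$, integrate
$$\varphi(z)^2\le2\{\varphi(z)-\varphi(z')\}^2+2\varphi(z')^2$$
against $\varpi(z)\,dz\,dz'$ over $[k,k+1]\times[k-1,k]$. Since $\int_k^{k+1}\varpi\lesssim\varpi(k)/k$, this gives
$$G_k\le C\mathcal E_k+(C/k)G_{k-1},$$
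where $\mathcal E_k$ is the contribution of that square to $\mathcal E_\infty(\varphi)$. Iterating yields $\sum_{k\ge0}G_k\lesssim\mathcal E_\infty(\varphi)$. The negative half-line is treated in the same way. As $M_\infty\ge0$, we obtain $\operatorname{gap}(\mathcal P_\infty)\ge c$.

**Assumptions 2 and 3 for Model A.** Let $q(\zeta,v)$ be the quantile function of the density $1+\zeta(2x-1)$, where $|\zeta|\le1/2$. Then
$$\partial_vq=\{(1-\zeta)^2+4\zeta v\}^{-1/2}\in[\tfrac23,2],\qquad\partial_\zeta q=q(1-q)\,\partial_vq\le\tfrac12.\tag{S14}$$
So Assumption 2 holds with $\rho=1/4$.

A function on $[0,1]$ that vanishes at 0, is $Cb$-Lipschitz, and somewhere has modulus at least $cb$ has variance $\gtrsim b^2$. This applies to $\log(g_t^\theta/g_t^{\tilde\theta})$ with $b=\delta$, by evaluating at $1/2$. It also gives
$$\operatorname{Var}\{\log g_t^\theta(q(\zeta,V))-\log g_t^\theta(q(\tilde\zeta,V))\}\gtrsim|\zeta-\tilde\zeta|^2,\tag{S15}$$
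because $q(\zeta,1/4)\in[1/6,2/5]$, where $|\partial_x\log g_t^\theta|\ge c$. As $\beta_t\propto g_t$, Assumption 3 follows.

**Proof of Theorem 4(ii).** Consider Model B in the notation of Section S1. Put $\alpha=1/5$, $s_0=\delta$, and
$$s_t(u)=|\zeta(Q_t(u))-\zeta(\tilde Q_t(u))|,\qquad Y_t=\int_0^1s_t^{-\alpha}.$$
We bound $Y_t$, which shows that the two filters stay apart. Below, $C_0$ denotes constants independent of $\omega$. We have
$$Y_t\le\frac{C_0}N\sum_i\max_j|\zeta(x_t^i)-\zeta(\tilde x_t^j)|^{-\alpha}.$$

First take $j\ne i$. Under $E'$, the variable $\tilde x^j$ is independent of $x^i$ and has density at most $3/2$. Given $x^i$, the event $|\zeta(x^i)-\zeta(\tilde x^j)|\le z$ therefore has probability at most $C_0z/|\sin\omega x^i|$. By a union bound, the maximum over $j\ne i$ has expectation at most $C_0N^\alpha$.

For $j=i$, condition on $U$ and put $s=s_{t-1}(U)$. We have
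$$|\zeta(x)-\zeta(\tilde x)|=\big|\sin\tfrac\omega2(x+\tilde x)\big|\,\big|\sin\tfrac\omega2(x-\tilde x)\big| .$$
By (S14), $(x+\tilde x)/2$ has density at most $3/2$. So the moment of order $-2\alpha$ of the first factor is at most $C_0$.

Also by (S14), $|x-\tilde x|\le s/2$ and $|\partial_v(x-\tilde x)|\asymp s|v-v_0|$ for some $v_0$, with absolute constants. Thus $x-\tilde x$ falls in any interval of length $z$ with probability at most $C_0(z/s)^{1/2}$. As $2\alpha<1/2$, the moment of order $-2\alpha$ of the second factor is at most $C_0(\omega s)^{-2\alpha}$ if $\omega s\le1$. Otherwise it is at most a constant $C_\omega$.

The Cauchy–Schwarz inequality and $R_t\le3$ now give
$$\mathbb E_\theta Y_t\le C_0\omega^{-\alpha}\,\mathbb E_\theta Y_{t-1}+C_\omega N^\alpha .$$
Fix $\omega$ so that $C_0\omega^{-\alpha}\le1/2$. For $\delta\ge1/T$, we then have $\sum_{t=0}^{T-1}\mathbb E_\theta Y_t\lesssim TN^\alpha$. By the Markov and Jensen inequalities, for any $L\ge1$, with probability at least $1-C/L$,
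$$\sum_{t=0}^{T-1}\int_0^1s_t^2\ge TL^{-10}N^{-2}.$$

By (S15), the normalized sum in (S3) is then at least $cL^{-10}T/N^3-CT\delta^2/N$. Suppose that $N=o(T^{1/3})$ and fix $b>0$. Since $L$ is arbitrary, Lemma S1 gives $\mathbb P_\theta(\Lambda\ge1)\to0$ uniformly over $1/T\le\delta\le bT^{-1/2}$. The same holds with $\theta$ and $\tilde\theta$ exchanged, so $\int\min(d\mathbb P_\theta,d\mathbb P_{\tilde\theta})\to0$ uniformly on this range.

Whatever the step size, the stationary probability of accepting a jump in this range therefore tends to zero. Shorter jumps contribute at most $1/T$ to $T\,E|\theta'-\theta|^2$. By the fourth moment bound, longer jumps contribute at most $16K'/b^2$. Since $b$ is arbitrary, $T\,E|\theta'-\theta|^2\to0$. Lemma S6 and the variance bound in Assumption 4 show that the IACT tends to infinity. ∎
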